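\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Closed Coxeter Condorcet domains via weighted voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Peng showed that the closed Condorcet domains in a finite Coxeter group are in bijection with certain preorders on its root system, the Condorcet root posets. We give a short, self-contained proof of this theorem. Each direction comes from an explicit weighted vote. A vote with weights $1/2,1/4,1/8,\ldots$ recovers a poset from its domain, and a vote in which one ranking holds just under half of the ballots recovers a closed domain from its poset. As applications, we give brief proofs of their theorems on median graphs and on maximal peak-pit domains.
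\end{abstract}
\maketitle

\section{Introduction}\label{sec: intro}
Majority comparisons between pairs of candidates need not be transitive, even when every voter submits a linear ranking \cite{Condorcet}. A classical remedy is to restrict the admissible rankings to a set on which no majority cycle can occur \cite{Black,Sen}. Such sets are called Condorcet domains. Those which also contain the results of their own elections are called closed, and Puppe and Slinko \cite{PS} related them to median graphs. Recently, Gao and Peng \cite{GP} carried the theory over to all finite Coxeter groups. Their central theorem encodes each closed domain by a preorder on the roots. The purpose of this paper is to give a simpler proof of that theorem.

Let $\Phi=\Phi^+\sqcup\Phi^-$ be a finite reduced root system in a Euclidean space, not necessarily crystallographic, with reflection group $W$. Following \cite{GP}, the \emph{inversion set} of $w\in W$ is $I(w):=w\Phi^-$. It contains one root from each pair $\{\gamma,-\gamma\}$. A \emph{root-triple} is a set of three distinct roots satisfying a linear relation with positive coefficients. For $D\subseteq W$ and $\gamma\in\Phi$, put $D(\gamma):=\{v\in D\mid\gamma\in I(v)\}$.

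\begin{defin}[\cite{GP}]\label{def: domain}
A nonempty set $D\subseteq W$ is a \emph{Condorcet domain} if no root-triple $\{\alpha,\beta,\gamma\}$ admits distinct elements $u\in D(\alpha)\cap D(\beta)$, $v\in D(\alpha)\cap D(\gamma)$ and $w\in D(\beta)\cap D(\gamma)$. The set of Condorcet domains is denoted by $\mathcal D$.
\end{defin}

A \emph{voting profile} on $D\in\mathcal D$ is a nonzero function $f:D\to\Z_{\ge0}$. Set
\begin{gather*}
|f|:=\sum_{v\in D}f(v),\qquad f(\gamma):=\sum_{v\in D(\gamma)}f(v),\\
I(f):=\{\gamma\in\Phi\mid f(\gamma)\ge |f|/2\},\qquad R(f):=\{w\in W\mid I(w)\subseteq I(f)\}.
\end{gather*}
We call $R(f)$ the \emph{result} of $f$. The profile has \emph{no tie} if $f(\gamma)\neq f(-\gamma)$ for all $\gamma$. Since $f(\gamma)+f(-\gamma)=|f|$, this is automatic when $|f|$ is odd. The following basic fact will be proved along the way.

\begin{theorem}[{\cite[Theorem 1.2]{GP}}]\label{thm: majority}
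Every voting profile $f$ on a Condorcet domain has $R(f)\ne\emptyset$. If $f$ has no tie, then $I(f)=I(w)$ and $R(f)=\{w\}$ for some $w\in W$.
\end{theorem}

A Condorcet domain $D$ is \emph{closed} if $R(f)\subseteq D$ for every profile $f$ on $D$ with no tie. The \emph{closure} $\overline D$ is the smallest closed Condorcet domain containing $D$; its existence will follow from our proof. Let $\mathcal P$ be the set of Condorcet root posets (Definition~\ref{def: poset}). The map $\varphi$ orders the roots by reverse inclusion of the sets $D(\gamma)$, and the map $\psi$ collects the elements of $W$ whose inversion sets are order ideals (Definition~\ref{def: maps}). We can now state the main theorem.

\begin{theorem}[{\cite[Theorem 1.3 and Corollary 1.4]{GP}}]\label{thm: main}
The maps $\varphi:\mathcal D\to\mathcal P$ and $\psi:\mathcal P\to\mathcal D$ are well defined, and for all $P\in\mathcal P$ and $D\in\mathcal D$,
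\[
\varphi(\psi(P))=P\qquad\text{and}\qquad\psi(\varphi(D))=\overline D.
\]
Consequently, $\varphi(\mathcal D)=\mathcal P$, the image $\psi(\mathcal P)$ is the set of closed Condorcet domains, and $\varphi$ and $\psi$ are inverse bijections between this set and $\mathcal P$. Also, $\varphi(D_1)=\varphi(D_2)$ if and only if $\overline{D_1}=\overline{D_2}$.
\end{theorem}

The original proof is built on two inductions. One enlarges a partial symmetric order ideal step by step \cite[Proposition 2.18]{GP}, and the other runs over the antichains generating such ideals \cite[Proposition 2.23]{GP}. It also needs a separate construction of the closure and a quoted characterization of inversion sets.

A second proof can be assembled from older results. The order-theoretic part of Theorem~\ref{thm: main} is a form of the finite duality between poc sets and median algebras \cite[Section 4]{Roller}. It is closely related to the description of majority-closed Boolean relations by clauses in two variables \cite{BP,Schaefer}. That theory contains the same two steps, namely an extension algorithm and Helly's theorem \cite[3.3 and 2.2]{Roller}. The Helly property is also the tool used in social choice by Nehring and Puppe \cite{NP} and by Puppe and Slinko \cite[Section 2]{PS}.

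We replace each of the two steps by a vote that can be written down directly.
\begin{itemize}
\item To recover $P$, list the roots and let the $i$-th root give weight $2^{-i}$ to every root below it. If $\alpha\nleq\beta$ and the list begins with $\beta,-\alpha$, the outcome is an element of $\psi(P)$ witnessing $\alpha\nleq\beta$.
\item To recover a closed domain $D$, give one ballot to each member of $D(\alpha)$ and $|D(\alpha)|-1$ ballots to an element $v\in D\setminus D(\alpha)$. The outcome gains $\alpha$ and keeps every root of $I(v)$ that occurs together with $\alpha$ somewhere in $D$.
\end{itemize}
A single observation, Lemma~\ref{lem: tally}, handles both votes, and it also gives Theorem~\ref{thm: majority} and the closedness of $\psi(P)$. No partial ideals, antichains or medians are needed. The characterization of inversion sets is proved in a few lines, so the only outside input is that $W$ acts simply transitively on positive systems.

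The paper is arranged as follows. Section~\ref{sec: posets} contains the complete proofs of Theorems~\ref{thm: majority} and~\ref{thm: main}. In Section~\ref{sec: applications}, which is not needed for them, we deduce two further results of \cite{GP}.

\section{Condorcet root posets}\label{sec: posets}
\subsection{Definitions and inversion sets}
In a preorder, we write $\alpha\sim\beta$ if $\alpha\le\beta\le\alpha$. An \emph{order ideal} is a downward closed subset.

\begin{defin}[{\cite[Definition 2.1]{GP}}]\label{def: poset}
A \emph{Condorcet root poset} is a preorder $P$ on $\Phi$ with the following properties.
\begin{itemize}
\item[(1)] If $\alpha\le\beta$, then $-\beta\le-\alpha$.
\item[(2)] No root satisfies $\gamma\sim-\gamma$. If $\gamma\le-\gamma$, then $\gamma\le\delta$ for all $\delta\in\Phi$.
\item[(3)] The members of each root-triple can be named $\alpha,\beta,\gamma$ so that $\alpha\ge-\gamma\ge\beta$ or $\alpha\sim-\gamma$.
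\end{itemize}
\end{defin}

A \emph{positive system} is a set $\{\gamma\in\Phi\mid\langle\rho,\gamma\rangle>0\}$, where the vector $\rho$ is orthogonal to no root. The group $W$ permutes the positive systems simply transitively \cite[Sections 1.4, 1.8 and 1.12]{Humphreys}. Hence $w\mapsto I(w)$ is a bijection from $W$ to the set of positive systems.

The next lemma is classical; see \cite[Lemma 4.1]{Dyer}. The proof below adapts the familiar ranking of a transitive tournament by its scores (see \cite{KS} for scores in root systems), and we claim no novelty for it.

\begin{lemma}\label{lem: inversion}
Suppose that $I\subseteq\Phi$ contains exactly one root from each pair $\{\gamma,-\gamma\}$. Then $I$ is an inversion set if and only if it contains no root-triple.
\end{lemma}
\begin{proof}
An inversion set lies in an open half-space, so it contains no root-triple. Conversely, assume that $I$ contains none. Put $\rho=\sum_{\beta\in I}\beta$ and fix $\alpha\in I$. If $\beta\in I$ and $\langle\beta,\alpha\rangle<0$, then $\beta\neq\pm\alpha$ and $s_\alpha\beta=\beta+c\alpha$ with $c>0$. Thus $\{\alpha,\beta,-s_\alpha\beta\}$ is a root-triple, which forces $s_\alpha\beta\in I$.

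Each negative term $\langle\beta,\alpha\rangle$ of the sum $\langle\rho,\alpha\rangle$ therefore cancels against its own partner $\langle s_\alpha\beta,\alpha\rangle$. The term $\langle\alpha,\alpha\rangle$ is not used in this cancellation, since $s_\alpha\alpha\notin I$. So $\langle\rho,\alpha\rangle>0$ for all $\alpha\in I$, and $I$ is the positive system defined by $\rho$.
\end{proof}

\subsection{The poset of a Condorcet domain}
\begin{defin}[\cite{GP}]\label{def: maps}
For $D\in\mathcal D$, let $\varphi(D)$ be the preorder on $\Phi$ in which $\alpha\le\beta$ means $D(\alpha)\supseteq D(\beta)$. For $P\in\mathcal P$, let
\[
\psi(P):=\{w\in W\mid I(w)\text{ is an order ideal of }P\}.
\]
\end{defin}
Since $D(-\beta)=D\setminus D(\beta)$, we have
\begin{equation}\label{eq: disjoint}
-\beta\le\alpha\text{ in }\varphi(D)\quad\Longleftrightarrow\quad D(\alpha)\cap D(\beta)=\emptyset.
\end{equation}

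\begin{lemma}\label{lem: phi}
If $D\in\mathcal D$, then $\varphi(D)\in\mathcal P$ and $D\subseteq\psi(\varphi(D))$.
\end{lemma}
\begin{proof}
The sets $D(\gamma)$ and $D(-\gamma)$ are complementary in the nonempty set $D$. This gives (1) and (2), because $\gamma\le-\gamma$ means $D(\gamma)=D$.

For (3), let $T$ be a root-triple. If the three sets $D(\alpha)$, $\alpha\in T$, met pairwise, we would find $u,v,w$ as in Definition~\ref{def: domain}; they would be distinct because no inversion set contains $T$. So $D(\alpha)\cap D(\gamma)=\emptyset$ for some pair $\{\alpha,\gamma\}\subseteq T$. The same argument for $-T$ gives a pair $\{\beta,\gamma'\}\subseteq T$ with $D(-\beta)\cap D(-\gamma')=\emptyset$. Two pairs in a three-element set overlap, so we may choose the names with $\gamma'=\gamma$. Now \eqref{eq: disjoint} reads $\alpha\ge-\gamma\ge\beta$. This is the first alternative in (3) if $\alpha\ne\beta$, and the second if $\alpha=\beta$.

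Finally, for $v\in D$, the set $I(v)$ is an order ideal by the definition of $\varphi(D)$.
\end{proof}

\subsection{Tallies on Condorcet root posets}
We extract the two properties of a vote count that matter.

\begin{defin}
A \emph{tally} on $P\in\mathcal P$ is a function $h:\Phi\to\R$ such that $h(\alpha)\ge h(\beta)$ whenever $\alpha\le\beta$, and $h(\gamma)\neq h(-\gamma)$ for all $\gamma$.
\end{defin}

\begin{lemma}\label{lem: tally}
For every tally $h$ on $P\in\mathcal P$, there is an element $w\in\psi(P)$, called the \emph{outcome} of $h$, with $I(w)=\{\gamma\in\Phi\mid h(\gamma)>h(-\gamma)\}$.
\end{lemma}
\begin{proof}
The set $I$ on the right contains exactly one root from each pair $\{\gamma,-\gamma\}$. It is an order ideal, since $\alpha\le\beta$ and $\beta\in I$ give
\[
h(\alpha)\ge h(\beta)>h(-\beta)\ge h(-\alpha)
\]
by (1). By (3), every root-triple has two members $\alpha,\gamma$ with $-\gamma\le\alpha$. These cannot both lie in $I$, as $I$ would then contain $\gamma$ and $-\gamma$. Lemma~\ref{lem: inversion} now applies.
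\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: majority}]
If $f$ is a profile on $D$ with no tie, then $\gamma\mapsto f(\gamma)$ is a tally on $\varphi(D)$. Its outcome $w$ has $I(w)=I(f)$, and $R(f)=\{w\}$ because all inversion sets have the same size. If $f$ has a tie, then $|f|$ is even. Adding one ballot gives a profile $f'$ with no tie and $I(f')\subseteq I(f)$, so $R(f)\supseteq R(f')\ne\emptyset$.
\end{proof}

Here is the first of the two votes.

\begin{prop}\label{prop: psi}
If $P\in\mathcal P$, then $\psi(P)$ is a closed Condorcet domain and $\varphi(\psi(P))=P$.
\end{prop}
\begin{proof}
Put $D=\psi(P)$. Take any finite list $\delta_1,\delta_2,\ldots$ of roots in which every root occurs at least once, and define
\[
h(\gamma):=\sum_{i:\ \gamma\le\delta_i}2^{-i}.
\]
Transitivity shows that $h$ reverses the order. By uniqueness of finite binary expansions, $h(\gamma)=h(-\gamma)$ would mean that $\gamma$ and $-\gamma$ have the same upper bounds. This gives $\gamma\sim-\gamma$, contrary to (2). So $h$ is a tally, and $D\neq\emptyset$ by Lemma~\ref{lem: tally}.

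If $\alpha\le\beta$, then $D(\alpha)\supseteq D(\beta)$ by the definition of $\psi$. By (3), every root-triple thus has two members $\alpha,\gamma$ with $D(\alpha)\subseteq D(-\gamma)$, that is, $D(\alpha)\cap D(\gamma)=\emptyset$. Hence $D\in\mathcal D$. The same inclusions show that every profile on $D$ with no tie defines a tally on $P$. Its outcome lies in $D$, so $D$ is closed.

It remains to show that $\alpha\nleq\beta$ implies $D(\alpha)\nsupseteq D(\beta)$. Begin the list with $\delta_1=\beta$ and $\delta_2=-\alpha$. We have $\alpha\nleq\beta$ and, by (1), $-\beta\nleq-\alpha$. Thus neither $\alpha$ nor $-\beta$ is a minimum element, and (2) gives $\alpha\nleq-\alpha$ and $-\beta\nleq\beta$. So neither $\alpha$ nor $-\beta$ lies below $\delta_1$ or $\delta_2$, and
\[
h(\alpha)<\tfrac14\le h(-\alpha),\qquad h(-\beta)<\tfrac14\le h(\beta).
\]
The outcome of $h$ therefore lies in $D(\beta)\setminus D(\alpha)$.
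\end{proof}

\subsection{Closures of Condorcet domains}
The second vote moves an element of a closed domain toward a prescribed target. When $D=E$ below, it computes what is known in median graph theory as the gate of $v$ in the half-space $D(\alpha)$.

\begin{prop}\label{prop: closure}
If $D\subseteq E$ are Condorcet domains and $E$ is closed, then $\psi(\varphi(D))\subseteq E$.
\end{prop}
\begin{proof}
Let $w\in\psi(\varphi(D))$, and choose $v\in E$ with $|I(v)\cap I(w)|$ as large as possible. Suppose that $v\ne w$, and pick $\alpha\in I(w)\setminus I(v)$. For $\beta\in I(w)$, the order ideal $I(w)$ contains $\alpha$ but not $-\beta$, so $-\beta\nleq\alpha$. By \eqref{eq: disjoint},
\begin{equation}\label{eq: meet}
D(\alpha)\cap D(\beta)\ne\emptyset\qquad\text{for all }\beta\in I(w).
\end{equation}
In particular, $k:=|D(\alpha)|\ge1$. Let $f$ be the profile on $E$ that gives one ballot to each member of $D(\alpha)$ and $k-1$ ballots to $v$. Since $|f|=2k-1$ is odd and $E$ is closed, Theorem~\ref{thm: majority} gives $u\in E$ with $I(u)=I(f)$.

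The root $\alpha$ receives $k$ votes. Each $\beta\in I(v)\cap I(w)$ receives $k-1$ votes from $v$ and, by \eqref{eq: meet}, at least one from $D(\alpha)$. Hence $I(u)\cap I(w)$ contains both $I(v)\cap I(w)$ and $\alpha$, contradicting the choice of $v$. So $w=v\in E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
By Lemma~\ref{lem: phi} and Proposition~\ref{prop: psi}, both maps are well defined, $\varphi\circ\psi$ is the identity, and $\psi$ takes closed values. In particular, $\psi(\varphi(D))$ is a closed Condorcet domain containing $D$. By Proposition~\ref{prop: closure}, it lies in every other such domain. Thus $\overline D$ exists and equals $\psi(\varphi(D))$.

It follows that $\psi\circ\varphi$ fixes every closed domain, which gives the asserted bijections. The last statement follows from $\overline D=\psi(\varphi(D))$ and the injectivity of $\psi$.
\end{proof}

\begin{ex}
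In type $A_3$, take $\Phi^+=\{e_i-e_j\mid i<j\}$ and $D=\{3421,4231,4312\}$. The three inversion sets arise from $\Phi^+=I(4321)$ by negating one simple root each. A positive root lies in at least two of them and a negative root in at most one, so $\Phi^+$ is an order ideal of $\varphi(D)$. Take the target $w=4321$ and start from $v=3421$. Then $\alpha=e_3-e_4$ and $D(\alpha)=\{4231,4312\}$. The profile in Proposition~\ref{prop: closure} gives one ballot to each member of $D$, and it elects $4321\in\overline D\setminus D$.
\end{ex}

\section{Median graphs and peak-pit domains}\label{sec: applications}
\subsection{Median graphs}
An element $x\in W$ is \emph{between} $u$ and $v$ if $I(u)\cap I(v)\subseteq I(x)$. For a closed Condorcet domain $D$, the graph $G_D$ joins two distinct elements of $D$ when no third element of $D$ is between them. A connected graph is \emph{median} if, for any three vertices, exactly one vertex lies on a shortest path between each two of them. The following argument is the standard one for poc sets \cite{Roller}; the type $A$ result is due to \cite{PS}.

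\begin{theorem}[{\cite[Theorem 1.5]{GP}}]\label{thm: median}
For a closed Condorcet domain $D$, the graph $G_D$ is median. Moreover, $u,v\in D$ are adjacent if and only if $I(u)\setminus I(v)$ is a single $\sim$-class of $\varphi(D)$.
\end{theorem}
\begin{proof}
For $u,v\in D$, let $d(u,v)$ be the number of $\sim$-classes in $I(u)\setminus I(v)$. This is half the Hamming distance between the corresponding sets of classes. So $d$ is a metric, and $d(u,x)+d(x,v)=d(u,v)$ exactly when $x\in D$ is between $u$ and $v$.

Given $u\neq v$, choose a maximal class $A$ in $I(u)\setminus I(v)$ and a root $\alpha\in A$. Since $I(v)$ is an order ideal, $A$ is also maximal in $I(u)$, so $I(u)\setminus A$ is an order ideal. If $\gamma<-\alpha$, then $-\gamma>\alpha$, so $\gamma\in I(u)$. Also $\gamma\notin A$, because $-\alpha\in I(v)$ forces $\gamma\in I(v)$. Hence $(I(u)\setminus A)\cup(-A)$ is an order ideal, and its indicator function is a tally. The outcome $x$ lies in $\psi(\varphi(D))=D$ and satisfies $d(u,x)=1$ and $d(x,v)=d(u,v)-1$. It follows that the edges are the pairs with $d=1$, and that $d$ is the graph distance.

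A vertex $x$ thus lies on a shortest path between each two of $u,v,w$ exactly when $I(x)$ contains every root belonging to at least two of $I(u),I(v),I(w)$. This says that $x$ is the result of the profile with ballots $u,v,w$, which is unique and lies in $D$.
\end{proof}

\subsection{Connected and peak-pit domains}
A Condorcet domain $D$ is \emph{maximal} if it is maximal in $\mathcal D$ under inclusion. It is \emph{connected} if any two of its elements are linked within $D$ by steps $u\to v$ with $|I(u)\setminus I(v)|=1$. It is \emph{peak-pit} if, in $\varphi(D)$, every root-triple satisfies the first alternative of Definition~\ref{def: poset}(3).

Fix a root-triple $T$, and call $T\cap I(w)$ the \emph{trace} of $w$. Traces are among the six nonempty proper subsets of $T$. Joining subsets that differ in one element gives a hexagon, in which complementary subsets are opposite. A nonempty set $D$ is Condorcet exactly when, for every $T$, its traces miss a two-element subset. Applying this to $-T$ shows that they then also miss a singleton. By \eqref{eq: disjoint}, the relation $\alpha\ge-\gamma\ge\beta$ says that $\{\alpha,\gamma\}$ and $\{\alpha\}$ are missed. So $D$ is peak-pit exactly when, for every $T$, its traces miss two adjacent vertices.

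The next theorem was obtained in type $A$ by Li \cite{Li}. As in \cite{GP}, the plan is to enlarge the domain between two adjacent elements. Here a single new element suffices.

\begin{theorem}[{\cite[Theorem 1.8]{GP}}]
For maximal Condorcet domains, being connected is equivalent to being peak-pit.
\end{theorem}
\begin{proof}
If $D$ is connected, its traces on any $T$ form an arc of the hexagon. The complementary arc contains a singleton and a two-element subset, hence two adjacent vertices. So $D$ is peak-pit.

Conversely, let $D$ be maximal and peak-pit. Then $D=\overline D$. By Theorem~\ref{thm: median}, it suffices to show that, for every edge $uv$ of $G_D$, the class $A=I(u)\setminus I(v)$ has one element. Suppose that $|A|\ge2$. Some simple root $\delta$ of the positive system $I(u)$ lies outside $I(v)$, as otherwise $I(u)\subseteq I(v)$. The reflection $s_\delta$ permutes $I(u)\setminus\{\delta\}$ \cite[Section 1.4]{Humphreys}. Hence $x=s_\delta u$ is between $u$ and $v$ and differs from both, so $x\notin D$. We show that $D\cup\{x\}$ is Condorcet, contradicting maximality.

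Fix $T$. The traces of $D$ lie on a path with four vertices in the hexagon. If the traces of $u$ and $v$ are not opposite, the trace of $x$ lies on the unique shortest path between them, and so within the same four vertices. If they are opposite, then $T\subseteq A\cup(-A)$. Since $A$ is a single class, every element of $D$ then has the same trace as $u$ or $v$. So $D\cup\{x\}$ has at most three traces, one of which is a singleton. In both cases, a two-element subset of $T$ is missed.
\end{proof}

\end{document}
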